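\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{times,amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\frakA}{\mathfrak A}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
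\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calR}{\mathcal R}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\calW}{\mathcal W}
\newcommand{\calX}{\mathcal X}
\newcommand{\sbvek}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}
\newcommand{\spvek}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}
\newcommand{\sbmat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title[Degenerate and indefinite port-Hamiltonian system nodes]{Port-Hamiltonian system nodes with degenerate and indefinite Hamiltonians -- a sharp criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
{\sc Philipp}, {\sc Reis} and {\sc Schaller} proved that a dissipation node and a positive definite Hamiltonian together define a system node. We determine how far positivity can be relaxed. A bounded symmetric Hamiltonian yields a system node for all dissipation nodes whose main operator has a given domain if, and only if, it satisfies a G\aa rding inequality relative to that domain. Kernel and negative subspace may both be infinite-dimensional. We also characterize the Hamiltonians that work for every dissipation node, prove optimal growth bounds, and answer an open question of these authors on the passage to the energetic space.
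\end{abstract}

\maketitle

\section{Introduction}

A linear port-Hamiltonian model has two ingredients: a quadratic energy, and a structure that routes and dissipates power. In finite dimensions it takes the form
\begin{equation}\label{eq:intro}
\spvek{\dot x(t)}{y(t)}=S\spvek{x(t)}{u(t)},\qquad S=\sbmat I00{-I}M\sbmat H00I,
\end{equation}
with a dissipative matrix $M$ and a Hermitian matrix $H\ge0$, see \cite{BMXZ}. Singular $H$ arise from rigid motions and internal variables, and indefinite $H$ from linearization at saddle points of the energy. For matrices, neither affects solvability.

For partial differential equations with boundary ports, {\sc Philipp}, {\sc Reis} and {\sc Schaller} \cite{PRS} replace $M$ by a \emph{dissipation node} $\sbvek{F\&G}{K\&L}$ and take the Hamiltonian from a closed positive definite form. Their main result \cite[Thm.~3.11]{PRS} says that $S$ is then a system node on the energetic space, with a contractive semigroup, a positive real transfer function and a dissipation inequality. On that space $H$ acts as the Riesz map, which links the result to the impedance passive systems of {\sc Staffans} \cite{Sta02}. Singular and indefinite Hamiltonians are not covered.

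Later work includes a study of dissipation inequalities for given system nodes by {\sc Reis} \cite{Reis}, and the differential-algebraic approach of {\sc Mehrmann} and {\sc Zwart} \cite{MZ}. Recently, {\sc Mehrmann} and {\sc Reis} \cite{MR} characterized when a given generator factors as $FH$ with $F$ maximal dissipative and $H$ positive definite. We go in the opposite direction, from the factors to the system. Whether products like $FH$ generate semigroups is an old topic of perturbation theory \cite{GL}. The closest earlier result known to us is due to {\sc Lin} and {\sc Zeng} \cite{LZ}. They treat skew-adjoint $F$ without ports, and $H$ with closed range and finite negative index, under an additional domain hypothesis if $\dim\ker H=\infty$. In that setting they obtain generation, index formulas and sharp polynomial growth rates.

We allow dissipation, ports and an arbitrary bounded self-adjoint $H$, and we obtain conditions that are necessary as well as sufficient. The key is the G\aa rding inequality
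\[
\la Hx,x\ra\ \ge\ \delta\|x\|^2-c\,\|(I-F^*)^{-1}x\|^2,
\]
whose validity depends on $F$ only through $\dom F$. Our results are as follows.
\begin{itemize}
\item[--] The inequality holds if, and only if, $S$ is a system node for all dissipation nodes whose main operator has domain $\dom F$. If $H$ has finite negative index, in particular if $H\ge0$, it just says that $\dom F+\ran H$ is the whole state space (Theorem~\ref{thm:main}).
\item[--] On an infinite-dimensional space, a bounded operator $H$ works for \emph{every} dissipation node if, and only if, it is self-adjoint with essential spectrum in $(0,\infty)$ (Corollary~\ref{cor:all}). Hence the system node property in \cite[Thm.~3.11]{PRS} extends to a semi-definite form exactly when its kernel is finite-dimensional.
\item[--] If $H$ has finite negative index $\kappa$, there are at most $\kappa$ unstable eigenvalues. If there are none, the semigroup grows at most like $t^{2\kappa+1}$, and this is optimal (Theorem~\ref{thm:prop}).
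\item[--] The open question in \cite[Rem.~3.15]{PRS} has a negative answer for every Hamiltonian that is unbounded or non-coercive (Theorem~\ref{thm:open}).
\end{itemize}

Section~\ref{sec:prelim} provides the background and three lemmas. The results above are stated and proved in Section~\ref{sec:main}. Section~\ref{sec:appl} applies them to nonlocal energies and to hyperbolic systems with internal variables. Numbered references to \cite{PRS} follow its arXiv version.

\section{Mathematical preliminaries}\label{sec:prelim}

\subsection{Notation}
Hilbert spaces are complex, and inner products are linear in the first argument. Except in Section~\ref{sec:pivot}, each space is identified with its anti-dual by the Riesz map. We write $L(\calE)$ for the bounded operators on $\calE$, $P_{\calV}$ for the orthogonal projector onto a closed subspace $\calV$, and $\C_+$ for the open right half-plane. A self-adjoint operator is \emph{coercive} if it is $\ge\delta I$ for some $\delta>0$. Products of operators carry their natural domains. The symbol $\lesssim$ hides constants that do not depend on the vectors, times or powers involved.

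An operator $F$ is \emph{dissipative} if $\Re\la Fz,z\ra\le0$ on $\dom F$. It is \emph{maximal dissipative} if its graph has no proper dissipative extension or, equivalently, if in addition $I-F$ is onto. This happens precisely when $F$ generates a contractive semigroup, and precisely when $F$ is closed and densely defined with $F^*$ dissipative; see \cite[Prop.~2.13]{PRS} and \cite[Sec.~II.3]{EN}. For $R=(I-F)^{-1}$, dissipativity of $F$ and $F^*$ gives
\begin{equation}\label{eq:R}
\max\{\|Rx\|^2,\|R^*x\|^2\}\le\Re\la Rx,x\ra\qquad\text{for all }x.
\end{equation}

\subsection{System nodes and dissipation nodes}
Let $\calE,\calU$ be Hilbert spaces, and let $S=\sbvek{A\&B}{C\&D}$ be an operator in $\calE\times\calU$. Its \emph{main operator} is $Ax=A\&B\spvek x0$, defined whenever $\spvek x0\in\dom S$. Following \cite{Sta05}, $S$ is a \emph{system node} if $S$ and $A\&B$ are closed, $P_\calU\dom S=\calU$, and $A$ generates a strongly continuous semigroup $\frakA(\cdot)$.

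In this case, for $s\in\rho(A)$ and $u\in\calU$ there is a unique $x$ with $\spvek xu\in\dom S$ and $A\&B\spvek xu=sx$. The \emph{transfer function} is $\calG(s)u=C\&D\spvek xu$. A \emph{classical trajectory} on a compact interval is a pointwise solution of $\spvek{\dot x}y=S\spvek xu$ with $x$ of class $C^1$ and $u,y$ continuous. \emph{Generalized trajectories} are limits of these, uniformly in $x$ and in $L^2$ in $u$ and $y$.

\begin{defn}[Dissipation node {\cite[Def.~3.4]{PRS}}]
An operator $M=\sbvek{F\&G}{K\&L}$ in $\calE\times\calU$ with main operator $F$ is a \emph{dissipation node} on $(\calE,\calU)$ if $M$ is closed and dissipative, $F\&G$ is closed, $P_\calU\dom M=\calU$, and $\lambda I-F$ has dense range for some $\lambda\in\C_+$.
\end{defn}

That such $M$ and $F$ are maximal dissipative is known \cite{Sta02,PRS}. We also need the converses.

\begin{lem}[Criteria for dissipation nodes]\label{lem:node}
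Let $M$ be a dissipative operator in $\calE\times\calU$ with $P_\calU\dom M=\calU$. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $M$ is a dissipation node;
\item $F$ is maximal dissipative;
\item $M$ is maximal dissipative.
\end{enumerate}
\end{lem}
\begin{proof}
``(i)$\Rightarrow$(ii)'': $F$ is closed and dissipative, so the dense range of $\lambda I-F$ is closed.

``(ii)$\Rightarrow$(iii)'': Since $I-F$ is bijective, each $u\in\calU$ determines a unique $gu\in\calE$ with $\spvek{gu}u\in\dom M$ and $F\&G\spvek{gu}u=gu$. The operator $\Gamma u:=K\&L\spvek{gu}u$ is dissipative and everywhere defined. Hence it is bounded, and $I-\Gamma$ is invertible. The formula
\[
(I-M)\spvek{z+gu}u=\spvek{(I-F)z}{(I-\Gamma)u-K\&L\spvek z0},\qquad z\in\dom F,\ u\in\calU,
\]
now shows that $I-M$ is onto.

``(iii)$\Rightarrow$(i)'': Write $R=(I-M)^{-1}$ as a block matrix $[R_{jk}]_{j,k=1}^2$. As $P_\calU R$ is onto, $R^*$ is bounded below on $\{0\}\times\calU$. By \eqref{eq:R}, $\Re R_{22}$ is coercive, so $R_{22}$ is invertible. For $f\in\calE$, the vector $R\spvek{f}{-R_{22}^{-1}R_{21}f}$ has vanishing second component. Thus $I-F$ is onto. Further, if $(I-M)\spvek xu=\spvek fk$, then $f=x-F\&G\spvek xu$ and
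\[
K\&L\spvek xu=u-k=u-R_{22}^{-1}(u-R_{21}f).
\]
So $K\&L$ is bounded in the graph norm of $F\&G$. Since $M$ is closed, so is $F\&G$.
\end{proof}

\begin{lem}[Prescribing the input direction]\label{lem:Mg}
Let $F$ be maximal dissipative in $\calE$, and let $g\in\calE$. Then
\[
M_g\spvek{z+ug}u:=\spvek{Fz+ug}{-\la z+Fz+ug,\,g\ra},\qquad z\in\dom F,\ u\in\C,
\]
defines a dissipation node on $(\calE,\C)$ with main operator $F$.
\end{lem}
\begin{proof}
Expanding the inner product for $w=\spvek{z+ug}u$ gives $\Re\la M_gw,w\ra=\Re\la Fz,z\ra\le0$. Now apply Lemma~\ref{lem:node}.
\end{proof}

\subsection{Contractions in Pontryagin spaces}
A \emph{Pontryagin space of index $\kappa<\infty$} is a Hilbert space $\Pi=\Pi_+\oplus\Pi_-$ with $\dim\Pi_-=\kappa$, equipped with $[x,y]=\la x_+,y_+\ra-\la x_-,y_-\ra$. Let $y\ne0$, and let $y^{[\perp]}$ be its $[\cdot,\cdot]$-orthogonal complement. Up to equivalent norms, $y^{[\perp]}$ is a Pontryagin space of index $\kappa-1$ if $[y,y]<0$, and so is $y^{[\perp]}/\C y$ if $[y,y]=0$; see \cite{IKL}. The next lemma belongs to the classical theory of these spaces. Its first step is a special case of the invariant subspace theorem in \cite{IKL}, and we include a direct proof.

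\begin{lem}[Growth of powers]\label{lem:pont}
Let $Z\in L(\Pi)$ have spectral radius at most one, and let $[Zx,Zx]\le[x,x]$ for all $x$. Then $\|Z^n\|\lesssim(1+n)^{2\kappa}$.
\end{lem}
\begin{proof}
We use induction on $\kappa$. The case $\kappa=0$ is clear, so let $\kappa\ge1$.

\emph{Step 1:} We find $y\ne0$ with $[y,y]\le0$ and $Zy=\mu y$, $|\mu|=1$. For $0<\varepsilon<1$ put $Z_\varepsilon x=Z((1-\varepsilon)x_++(1+\varepsilon)x_-)$. Then
\begin{equation}\label{eq:Zeps}
[Z_\varepsilon x,Z_\varepsilon x]\le[x,x]-\varepsilon\|x\|^2\le(1+\varepsilon)[x,x].
\end{equation}
Iterating with $[x,x]<0$ shows that $Z_\varepsilon$ has spectral radius greater than one. A spectral point $\mu_\varepsilon$ of maximal modulus is an approximate eigenvalue. By \eqref{eq:Zeps}, its approximate unit eigenvectors $v$ satisfy $(|\mu_\varepsilon|^2-1)[v,v]\le-\varepsilon+o(1)$. Hence there are unit vectors $y_\varepsilon$ with $[y_\varepsilon,y_\varepsilon]\le0$ and $\|Z_\varepsilon y_\varepsilon-\mu_\varepsilon y_\varepsilon\|\le\varepsilon$. Along a sequence $\varepsilon\to0$ we have $\mu_\varepsilon\to\mu$ and $y_\varepsilon\rightharpoonup y$. Since $\Pi_-$ is finite-dimensional, $\|y_-\|^2\ge\frac12\ge\|y_+\|^2$. Moreover $Zy=\mu y$ with $|\mu|\ge1$, and thus $|\mu|=1$.

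\emph{Step 2:} The semi-definite form $[x,x']-[Zx,Zx']$ vanishes at $(y,y)$. The Cauchy--Schwarz inequality gives $[Zx,y]=\mu[x,y]$ for all $x$, so $y^{[\perp]}$ is invariant. If $[y,y]<0$, then $\Pi=\C y\dotplus y^{[\perp]}$, and the induction hypothesis applies to the second summand.

If $[y,y]=0$, then $Z$ is block upper triangular with respect to $\C y\subset y^{[\perp]}\subset\Pi$. Its diagonal is $(\mu,Z',\mu)$, where $Z'$ is the operator induced on $y^{[\perp]}/\C y$. By induction, $\|Z'^n\|\lesssim(1+n)^{2\kappa-2}$. Therefore the blocks $(1,2)$ and $(2,3)$ of $Z^n$ are $O(n^{2\kappa-1})$, and the block $(1,3)$ is $O(n^{2\kappa})$.
\end{proof}

\section{Port-Hamiltonian system nodes without positivity}\label{sec:main}

\subsection{Hamiltonians and the G\aa rding condition}
Unless stated otherwise, $H\in L(\calE)$ is self-adjoint. The \emph{Hamiltonian} is $\calH(x)=\frac12\la Hx,x\ra$. Let $P_-$ be the spectral projector of $H$ for $(-\infty,0)$. Its rank $\kappa\in\N_0\cup\{\infty\}$ is the \emph{negative index} of $H$.

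\begin{rem}[Unbounded energies]\label{rem:forms}
Boundedness of $H$ does not exclude unbounded energy operators. Let $H_0$ be any self-adjoint operator in a Hilbert space $\calX$. Take for $\calE$ the energetic space of $|H_0|+P_{\ker H_0}$, that is, the completion of $\dom|H_0|^{1/2}$ in the norm $\|(|H_0|+P_{\ker H_0})^{1/2}x\|$. Then $\la H_0x,x\ra_\calX$ extends to $\la Hx,x\ra_\calE$, where $H$ is unitarily equivalent to $\sgn H_0$. In particular, $H$ has closed range. The setting of \cite[Thm.~3.11]{PRS} is that of positive definite $H_0$, that is, $H=I$.
\end{rem}

Given a dissipation node $M$ on $(\calE,\calU)$, let $S$ be as in \eqref{eq:intro}. Since $H$ is bounded, $S$ and $A\&B$ are closed. Hence $S$ is a system node if, and only if,
\begin{enumerate}[(N1)]
\item for each $u\in\calU$ there is some $x\in\calE$ with $\spvek{Hx}u\in\dom M$, and
\item $A=FH$ generates a strongly continuous semigroup on $\calE$.
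\end{enumerate}

\begin{defn}[G\aa rding condition]
Let $F$ be maximal dissipative, and let $R=(I-F)^{-1}$. We say that $H$ satisfies the \emph{G\aa rding condition} on $\dom F$ if there are $\delta,c>0$ with
\begin{equation}\tag{G}\label{eq:G}
\la Hx,x\ra+c\,\|R^*x\|^2\ge\delta\|x\|^2\qquad\text{for all }x\in\calE.
\end{equation}
\end{defn}

Note that $\|R^*x\|$ is the supremum of $|\la x,z\ra|$ over $z\in\dom F$ with $\|(I-F)z\|\le1$, and that $\|(I-F)z\|$ is equivalent to the graph norm. Closed operators with a common domain have equivalent graph norms. So the condition indeed depends only on $H$ and $\dom F$.

\subsection{The system node property}

\begin{thm}[Characterization of the system node property]\label{thm:main}
Let $H\in L(\calE)$ be self-adjoint, and let $F$ be maximal dissipative in $\calE$. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $H$ satisfies \eqref{eq:G};
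\item for every Hilbert space $\calU$ and every dissipation node on $(\calE,\calU)$ whose main operator has domain $\dom F$, the operator $S$ is a system node;
\item statement (ii) holds for $\calU=\C$.
\end{enumerate}
If $\kappa<\infty$, they are also equivalent to each of the following:
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item $S$ is a system node for every dissipation node on $(\calE,\C)$ with main operator $F$;
\item $\dom F+\ran H=\calE$.
\end{enumerate}
\end{thm}
\begin{proof}
``(i)$\Rightarrow$(ii)'': As \eqref{eq:G} depends only on the domain, we may assume that $F$ is the main operator of the given node $M$. Put $\Phi=cRR^*$. Then $H_+:=H+\Phi$ is coercive. Since $\ran\Phi\subset\dom F$,
\[
\spvek{Hx}u\in\dom M\quad\Longleftrightarrow\quad\spvek{H_+x}u\in\dom M.
\]
Surjectivity of $H_+$ gives (N1). Moreover $FH=FH_+-F\Phi$, with equality of domains, and $F\Phi=c(R-I)R^*$ is bounded. The operator $FH_+$ is similar to $H_+^{1/2}FH_+^{1/2}$, which is maximal dissipative. Thus (N2) follows from the bounded perturbation theorem \cite[Thm.~III.1.3]{EN}.

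``(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)'' is trivial.

``(iv)$\Rightarrow$(v)'': Let $g\in\calE$. Condition (N1) for the node $M_g$ of Lemma~\ref{lem:Mg} and $u=1$ says that $g\in\ran H+\dom F$. No assumption on $\kappa$ is used here.

``(iii)$\Rightarrow$(i)'': By the above, (v) holds. Put $\Lambda=(RR^*)^{-1/2}$. This is a positive self-adjoint operator with $\dom\Lambda=\ran R=\dom F$ and $\|\Lambda^{-1}x\|=\|R^*x\|$. By (iii), $A:=-\Lambda H$ generates a semigroup, and $\|\frakA(t)\|\lesssim e^{\omega t}$ for some $\omega\ge0$.

\emph{Step 1:} We show $H+\omega\Lambda^{-1}\ge0$, adapting the argument of {\sc Lax} \cite{Lax} for symmetrizable operators. Consider the inner product $(x,y):=\la\Lambda^{-1}x,y\ra$. For $x,y\in\dom A$,
\[
(Ax,y)=-\la Hx,y\ra=(x,Ay).
\]
Hence $s\mapsto(\frakA(s)x,\frakA(t-s)y)$ is constant on $[0,t]$, so $\frakA(t)$ is symmetric for $(\cdot,\cdot)$. Let $x\in\dom A$ with $(x,x)=1$, and set $\varphi(t)=(\frakA(t)x,x)$. Symmetry gives $\varphi\ge0$, and the Cauchy--Schwarz inequality gives $\varphi(t)^2\le\varphi(2t)$. Consequently,
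\[
\varphi(t)\le\limsup_{k\to\infty}\varphi(2^kt)^{2^{-k}}\le e^{\omega t}.
\]
Since $\varphi(0)=1$, we get $-\la Hx,x\ra=\varphi'(0)\le\omega$. The claim follows by density of $\dom A$.

\emph{Step 2:} Fix $\lambda>\omega$, and let $Q=H+\lambda\Lambda^{-1}\ge0$. On $\dom A$ we have $Q=\Lambda^{-1}(\lambda I-A)$. As $\lambda\in\rho(A)$, this yields $\dom F\subset\ran Q$. Then $H=Q-\lambda\Lambda^{-1}$ shows $\ran H\subset\ran Q$. By (v), $Q$ is onto, and therefore $Q\ge2\delta I$ for some $\delta>0$. Now \eqref{eq:G} follows from
\[
\lambda\la\Lambda^{-1}x,x\ra\le\delta\|x\|^2+\tfrac{\lambda^2}{4\delta}\|R^*x\|^2.
\]

``(v)$\Rightarrow$(i)'' for $\kappa<\infty$: By (v), the row operator $[R\ \ H]$ is onto, so $\|x\|\lesssim\|R^*x\|+\|Hx\|$. Suppose that \eqref{eq:G} fails. Then there are unit vectors $x_n$ with $\la Hx_n,x_n\ra+n\|R^*x_n\|^2<1/n$. In particular $R^*x_n\to0$. Since $\ran R$ is dense, $x_n\rightharpoonup0$, and thus $P_-x_n\to0$. It follows that
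\[
\la|H|x_n,x_n\ra=\la Hx_n,x_n\ra+2\la|H|P_-x_n,x_n\ra\to0.
\]
Hence $Hx_n\to0$, a contradiction.
\end{proof}

\begin{rem}[Infinite negative index]
The assumption $\kappa<\infty$ in the second part is needed. If $H=-I$ and $F$ is unbounded and skew-adjoint, then (iv) and (v) hold, but (i) fails.
\end{rem}

We next determine the Hamiltonians for which the dissipation node is irrelevant. Even symmetry turns out to be forced. The last case in the proof is in the spirit of the rank-one perturbations of {\sc Desch} and {\sc Schappacher} \cite{DS}.

\begin{cor}[Hamiltonians that work for all dissipation nodes]\label{cor:all}
Let $\dim\calE=\infty$, and let $H\in L(\calE)$ be arbitrary. Then $S$ is a system node for every $\calU$ and every dissipation node on $(\calE,\calU)$ if, and only if, $H=H^*$ and $\sigma_\ess(H)\subset(0,\infty)$.
\end{cor}
\begin{proof}
\emph{Step 1:} Let $H=H^*$. If $\sigma_\ess(H)\subset(0,\infty)$, then $\kappa<\infty$, and $\ran H$ is closed and of finite codimension. So Theorem~\ref{thm:main}\,(v) holds for every dense domain. Otherwise there is an orthonormal sequence $(e_n)$ with $\limsup\la He_n,e_n\ra\le0$. Let $F$ be the self-adjoint operator with $Fe_n=-ne_n$ that vanishes on the orthogonal complement of the sequence. Then $R^*e_n\to0$, so \eqref{eq:G} fails, and Theorem~\ref{thm:main} applies.

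\emph{Step 2:} Let $H\ne H^*$. We construct a maximal dissipative $F$ for which $FH$ is not a generator. Choose a unit vector $f_0$ with $d_0:=\la Hf_0,f_0\ra\notin\R$. Inductively, choose unit vectors $f_n$ orthogonal to $f_m$, $Hf_m$ and $H^*f_m$ for all $m<n$. The compression of $H$ to their closed span $\calE_0$ is $H_0=\diag(d_0,d_1,\dots)$, where $d_n=\la Hf_n,f_n\ra$.

Let $F_0$ be maximal dissipative in $\calE_0$, and let $F=F_0\oplus0$. Then $FH$ takes its values in $\calE_0$. If it generates a semigroup, then $\calE_0$ is invariant, and the restricted semigroup has generator $F_0H_0$. It thus suffices to find $F_0$ such that $F_0H_0$ is not a generator. After passing to a subsequence of $(f_n)_{n\ge1}$, one of three cases holds.

\emph{Case 1: $d_n\notin[0,\infty)$ for all $n\ge1$.} Choose $\lambda_n$ with $\Re\lambda_n\le0$ and $\Re(\lambda_nd_n)\ge n$, and set $F_0=\diag(0,\lambda_1,\lambda_2,\dots)$. The real parts of the eigenvalues of $F_0H_0$ are not bounded above.

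\emph{Case 2: $0\le d_n\le2^{-n}$ for all $n\ge1$.} Put $\Lambda=\diag(2^n)_{n\ge0}$, $g=\sum_{n\ge1}f_n/n$ and $\Theta z=z+\la z,f_0\ra g$. Then $\Theta$ is invertible, and $F_0:=-(\Theta^{-1})^*\Lambda\Theta^{-1}$ is maximal dissipative with domain $\Theta\dom\Lambda$. Let $H_0x=\Theta z$ with $z\in\dom\Lambda$. The $n$th coordinates of $H_0x$ and $z$ are $O(2^{-n})$, which forces $\la z,f_0\ra=0$. Then $d_0\la x,f_0\ra=0$. So $\dom(F_0H_0)\perp f_0$, and $F_0H_0$ is not densely defined.

\emph{Case 3: $d_n\ge\delta>0$ for all $n\ge1$.} With the invertible operator $D=\diag(1,\sqrt{d_1},\sqrt{d_2},\dots)$ we have $H_0=DH'D$, where $H'x=x+\beta\la x,f_0\ra f_0$ and $\beta=d_0-1\notin\R$. If $F_0=D^{-1}F'D^{-1}$, then $F_0H_0$ is similar to $F'H'$. Choose an orthonormal basis $(\phi_k)_{k\ge1}$ of $\calE_0$ with $f_0=\sum_k2^{-k/2}\phi_k$, and let $\Lambda\phi_k=4^k\phi_k$. Every non-real zero $\zeta$ of
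\[
\Delta(\zeta)=1+\beta\sum_{k\ge1}2^{-k}\frac{4^k}{4^k-\zeta}
\]
is an eigenvalue of $\Lambda H'$. Indeed, $x=\Lambda(\Lambda-\zeta I)^{-1}f_0$ satisfies $H'x=x-f_0=\zeta(\Lambda-\zeta I)^{-1}f_0$.

Insert $\zeta=4^n(1+2^{-n}w)$. The term $k=n$ contributes $-\beta/w$ to $\Delta$. The terms with $k\ne n$ contribute $O(2^{-n})$ in total, locally uniformly in $w$. By Hurwitz's theorem, there are zeros $\zeta_n=4^n+2^nw_n$ with $w_n\to\beta$. Thus $|\Im\zeta_n|\to\infty$. For one of the choices $F'=\pm i\Lambda$, the real parts of the eigenvalues of $F'H'$ are not bounded above.
\end{proof}

For a single node, \eqref{eq:G} is sufficient but need not be necessary. If $H$ has closed range and finite index, there is an exact criterion for single nodes as well. By Remark~\ref{rem:forms}, this covers all closed semi-definite forms. The criterion is automatic if $\dim\ker H<\infty$, in accordance with the theorem of {\sc Nudelman} \cite{Nud} on compressions of finite codimension.

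\begin{prop}[Single nodes]\label{prop:single}
Let $\calE_1:=\ran H$ be closed, and let $\kappa<\infty$. Let $M$ be a dissipation node on $(\calE,\calU)$, and let $M_1$ be the restriction of $P_{\calE_1\times\calU}M$ to $\dom M\cap(\calE_1\times\calU)$. Then $S$ is a system node if, and only if, $M_1$ is a dissipation node on $(\calE_1,\calU)$.
\end{prop}
\begin{proof}
$M_1$ is dissipative, and (N1) means $P_\calU\dom M_1=\calU$. By Lemma~\ref{lem:node}, it remains to show that (N2) holds if, and only if, the main operator $F_1$ of $M_1$ is maximal dissipative. The operator $H_1=H|_{\calE_1}$ is invertible in $\calE_1$. With $A_1=F_1H_1$ and $Q=P_{\ker H}FH_1$, we have
\[
A(x_1+x_0)=A_1x_1+Qx_1,\qquad x_1\in\dom A_1,\ x_0\in\ker H.
\]

Let $F_1$ be maximal dissipative. By Theorem~\ref{thm:main}, $A_1$ generates a semigroup $\frakA_1(\cdot)$. Since $A$ and $A_1$ are closed, $Q$ is bounded in the graph norm of $A_1$. Therefore
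\begin{equation}\label{eq:tri}
\frakA(t)(x_1+x_0)=\frakA_1(t)x_1+x_0+Q\int_0^t\frakA_1(s)x_1\,{\rm d}s
\end{equation}
defines a strongly continuous semigroup. Differentiation at $t=0$ shows that its generator is $A$.

Conversely, let $A$ be a generator. Its semigroup fixes $\ker H$ pointwise, and the quotient semigroup on $\calE/\ker H\cong\calE_1$ has generator $A_1$. In particular, $\dom F_1$ is dense in $\calE_1$. As $\kappa<\infty$, there is a finite sum $\Phi=\sum_j\la\cdot,\phi_j\ra\phi_j$ for which $H_+=H_1+\Phi$ is coercive. By density we may take $\phi_j\in\dom F_1$. Then $F_1H_+=A_1+F_1\Phi$ is a generator. The similar operator $H_+^{1/2}F_1H_+^{1/2}$ is a dissipative generator, and hence maximal dissipative. So is $F_1$.
\end{proof}

\subsection{Energy balance, transfer function and growth}
We now extend the other three assertions of \cite[Thm.~3.11]{PRS}, which correspond to $H=I$. Parts (a) and (b) adapt the computations in \cite{Sta02,PRS}. For skew-adjoint $F$ and closed $\ran H$, part (c) is contained in the finer results of \cite{LZ}.

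\begin{thm}[Properties of the system]\label{thm:prop}
Let $M$ be a dissipation node on $(\calE,\calU)$. Assume that \eqref{eq:G} holds, or that $\ran H$ is closed and $S$ is a system node.
\begin{enumerate}[(a)]
\item Every generalized trajectory satisfies
\[
\calH(x(t))-\calH(x(0))\le\Re\int_0^t\la y(s),u(s)\ra\,{\rm d}s.
\]
For classical trajectories, the left side minus the right side equals $\Re\int_0^t\la Mw,w\ra\,{\rm d}s$ with $w=\spvek{Hx}u$.
\item For $s_1,\dots,s_n\in\C_+\cap\rho(A)$ and $u_1,\dots,u_n\in\calU$, the Hermitian matrix
\[
\left[\frac{\la(\calG(s_j)+\calG(s_k)^*)u_j,u_k\ra}{s_j+\overline{s_k}}\right]_{j,k=1}^n
\]
has at most $\kappa$ negative eigenvalues.
\item Let $\kappa<\infty$. Then $\sigma(A)\cap\C_+$ consists of eigenvalues of total algebraic multiplicity at most $\kappa$. If it is nonempty, the growth bound of $\frakA(\cdot)$ equals the spectral bound of $A$. If it is empty, then
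\[
\|\frakA(t)\|\lesssim(1+t)^{2\kappa+1},
\]
and the exponent can be lowered to $2\kappa$ if $H$ is invertible.
\end{enumerate}
In particular, if $H\ge0$, then $\frakA(\cdot)$ grows at most linearly, and $\Re\la\calG(s)u,u\ra\ge0$ for all $s\in\C_+$ and $u\in\calU$.
\end{thm}
\begin{proof}
(a) Along a classical trajectory, $Mw=\spvek{\dot x}{-y}$. Hence
\[
\tfrac{\rm d}{{\rm d}t}\calH(x)=\Re\la\dot x,Hx\ra=\Re\la Mw,w\ra+\Re\la y,u\ra.
\]
Integration gives the identity and the inequality. The latter passes to limits.

(b) Choose $x_j$ such that $w_j=\spvek{Hx_j}{u_j}$ satisfies $Mw_j=\spvek{s_jx_j}{-\calG(s_j)u_j}$. By dissipativity, the matrix with entries $D_{jk}=-\la Mw_j,w_k\ra-\la w_j,Mw_k\ra$ is positive semi-definite. The matrix in (b) has the entries
\[
\frac{D_{jk}}{s_j+\overline{s_k}}+\la Hx_j,x_k\ra.
\]
The first summand equals $\int_0^\infty e^{-s_jt}D_{jk}\overline{e^{-s_kt}}\,{\rm d}t$, so it forms a positive semi-definite matrix. The second forms a matrix with at most $\kappa$ negative eigenvalues.

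(c) Put $|x|=\||H|^{1/2}x\|$, so that $\la Hx,x\ra=|x|^2-2|P_-x|^2$. By (a), $\calH(\frakA(t)x)\le\calH(x)$ for all $x\in\calE$. Hence
\begin{equation}\label{eq:semi}
|\frakA(t)x|^2\le|x|^2+2|P_-\frakA(t)x|^2.
\end{equation}

\emph{Step 1:} We show that
\begin{equation}\label{eq:recover}
\|\frakA(t)x\|\lesssim\|x\|+|\frakA(t)x|+\int_0^t|\frakA(s)x|\,{\rm d}s.
\end{equation}
Suppose that \eqref{eq:G} holds. By \eqref{eq:R} we have $\|R^*x\|^2\le\|Rx\|\,\|x\|$, and thus $\|x\|\lesssim|x|+\|Rx\|$. For $x\in\dom A$ we have $\frac{\rm d}{{\rm d}t}R\frakA(t)x=(R-I)H\frakA(t)x$. Integration and density give \eqref{eq:recover}.

If instead $\ran H$ is closed, then $|x|$ is equivalent to $\|P_{\ran H}x\|$. In this case \eqref{eq:recover} follows from \eqref{eq:tri}, because $A_1$ maps the integral in that formula to $\frakA_1(t)x_1-x_1$.

\emph{Step 2:} We locate the spectrum. Let $x_k\rightharpoonup0$ with $\|x_k\|\le1$. Then $P_-\frakA(s)x_k\to0$ for every $s$. By \eqref{eq:semi}, \eqref{eq:recover} and dominated convergence, $\limsup_k\|\frakA(t)x_k\|\lesssim1+t$. So the essential norm of $\frakA(t)$ is $\lesssim1+t$, and the essential growth bound satisfies $\omega_\ess\le0$.

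We use \cite[Cor.~IV.2.11]{EN}: the growth bound is the maximum of $\omega_\ess$ and the spectral bound, and for $\omega>\omega_\ess$ the set $\sigma(A)\cap\{\Re\lambda\ge\omega\}$ is finite, with a spectral projector of finite rank. Let $\calL$ be the range of this projector for some $\omega>0$. Each $x\in\calL$ can be written as $\frakA(t)x_t$ with $x_t\to0$ as $t\to\infty$. Hence $\calH(x)\le0$. If also $P_-x=0$, then $|x|=0$, so $Hx=0$ and $Ax=0$. This forces $x=0$. Thus $\dim\calL\le\kappa$, and the first two assertions follow.

From now on let $\sigma(A)\cap\C_+=\emptyset$, so that the growth bound is at most zero.

\emph{Step 3:} We show $|Zx|\lesssim|x|$ for $Z=\frakA(1)$. This is an instance of the automatic continuity of contractions in Pontryagin spaces, cf.\ \cite{ADRS}. For nonzero $l\in\ran P_-$ we have $\calH(Zl)\le\calH(l)<0$, so $P_-Zl\ne0$. Thus $P_-Z$ is bijective on $\ran P_-$. Given $x$, choose $l\in\ran P_-$ with $P_-Z(x+l)=0$. Then
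\[
|Z(x+l)|^2=2\calH(Z(x+l))\le2\calH(x+l)\le|x|^2-|P_-x+l|^2.
\]
Hence $|Z(x+l)|\le|x|$ and $|l|\le2|x|$. Since $|\cdot|$ is a norm on the finite-dimensional space $\ran P_-$, we have $|Zl|\lesssim|l|$. The claim follows.

\emph{Step 4:} The space $\Pi=(\ker H)^\perp$ with $[x,y]=\la(\sgn H)x,y\ra$ is a Pontryagin space of index $\kappa$, in which $\ran|H|^{1/2}$ is dense. By Step~3, there is some $\widehat Z\in L(\Pi)$ with $\widehat Z|H|^{1/2}=|H|^{1/2}Z$. It satisfies $[\widehat Zx,\widehat Zx]\le[x,x]$. By \eqref{eq:semi}, its essential norm is at most one.

If $\widehat Z$ had a spectral point $\mu$ with $|\mu|>1$, then $\overline\mu$ would thus be an eigenvalue of $\widehat Z^*$. Let $\phi$ be an eigenvector, and choose $x$ with $\la|H|^{1/2}x,\phi\ra\ne0$. Then $\la|H|^{1/2}Z^nx,\phi\ra=\mu^n\la|H|^{1/2}x,\phi\ra$ would grow exponentially, contradicting the growth bound.

So Lemma~\ref{lem:pont} applies to $\widehat Z$. For $t=n+s$ with $n\in\N_0$ and $0\le s<1$ it gives
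\[
|\frakA(t)x|\le\|\widehat Z^n\|\,|\frakA(s)x|\lesssim(1+t)^{2\kappa}\|x\|.
\]
If $H$ is invertible, $|\cdot|$ is equivalent to $\|\cdot\|$, and we are done. In general, insert this estimate into \eqref{eq:recover}.
\end{proof}

\begin{rem}[Optimality of the exponents]
Let $e_0,\dots,e_{2\kappa+1}$ be the standard basis of $\C^{2\kappa+2}$. Put $Ae_0=He_0=0$ and
\[
Ae_j=e_{j-1},\qquad He_j=(-1)^{j+\kappa+1}e_{2\kappa+2-j}\qquad(j\ge1).
\]
Then $H$ is Hermitian with negative index $\kappa$, and $HA$ is skew-Hermitian. The map $Hx\mapsto Ax$ is well defined and skew-symmetric on $\ran H$, so it extends to a skew-Hermitian matrix $F$. We have $A=FH$, and $\|e^{tA}\|$ grows like $t^{2\kappa+1}$. Factoring out $\C e_0$ gives an invertible $H$ and the growth $t^{2\kappa}$.
\end{rem}

\subsection{Dissipation nodes on the pivot space}\label{sec:pivot}
A dissipation node is often given on a space $\calX$ other than the energetic one. Let $h$ be a densely defined, closed, positive definite form in $\calX$ with associated operator $H_0$. Let $\calX_h$ and $\calX_h^*$ be the completions of $\dom H_0^{1/2}$ and $\ran H_0^{1/2}$ in the norms $\|H_0^{1/2}x\|$ and $\|H_0^{-1/2}x\|$. The inner product of $\calX$ extends to their duality, and $H_0$ extends to the Riesz map $\calR:\calX_h\to\calX_h^*$. For a maximal dissipative $F$ in $\calX$, put
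\[
\calV=\{z\in\calX_h^*\cap\dom F\mid Fz\in\calX_h\},\qquad
\calW=\{z\in\calX_h^*\cap\dom F^*\mid F^*z\in\calX_h\}.
\]
If $\calV$ is dense in $\calX_h^*$, then $F|_\calV$ has a dissipative closure $F_c$ as an operator from $\calX_h^*$ to $\calX_h$. It is maximal dissipative exactly when $(\calR^{-1}-F)\calV$ is dense in $\calX_h$. Such a range condition is assumed in \cite[Prop.~3.14]{PRS}, and \cite[Rem.~3.15]{PRS} asks whether density of $\calW$ would suffice instead. We call $\calW$ \emph{dense} if $\calW$ is dense in $\calX_h^*$ and $\calW\cap\calX_h$ is dense in $\calX_h$, and likewise for $\calV$.

\begin{thm}[Density does not replace the range condition]\label{thm:open}
The following are equivalent:
\begin{enumerate}[(i)]
\item $h$ is bounded and coercive;
\item $F_c$ is maximal dissipative for every maximal dissipative $F$ for which $\calV$ and $\calW$ are dense.
\end{enumerate}
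If (i) fails, then (ii) fails already for some skew-adjoint $F$.
\end{thm}
\begin{proof}
Under (i) we have $\calX_h=\calX_h^*=\calX$ and $F_c=F$. Assume now that (i) fails.

\emph{Step 1: Reduction to sequences.} Replacing $H_0$ by $2^{\lfloor\log_2H_0\rfloor}$ only changes the norms of $\calX_h$ and $\calX_h^*$ to equivalent ones. This affects neither the density conditions nor maximal dissipativity. We may thus assume that $H_0$ has an orthonormal basis of eigenvectors. We select eigenvectors $e_n$, $n\in\Z$, from this basis and numbers $\mu_n\ge2^{|n|}$ as follows. If $h$ is unbounded, $H_0e_n=\mu_ne_n$. Otherwise $h$ is not coercive, and $H_0e_n=\mu_n^{-1}e_n$. We let $F$ vanish on the orthogonal complement of the $e_n$. All spaces split accordingly, so we may assume $\calX=\ell^2(\Z)$.

Let $\ell^2_\mu\subset\ell^2\subset\ell^2_{1/\mu}$ be the sequence spaces with weights $\mu_n$, $1$ and $1/\mu_n$. Define
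\[
(\tau z)_n=b_nz_{n+1}-b_{n-1}z_{n-1},\qquad
b_n=\begin{cases}1,&n\ge0,\\(\mu_n\mu_{n+1})^{-1/2},&n<0.\end{cases}
\]
Then $\tau$ is bounded and skew-adjoint in $\ell^2$. For any sequence $w_n=\sqrt{\mu_n}\,v_n$ we have
\begin{equation}\label{eq:left}
\sqrt{\mu_n}\,(\tau w)_n=v_{n+1}-v_{n-1}\qquad(n\le-1).
\end{equation}

\emph{Step 2:} We construct a real $w\in\ell^2_{1/\mu}\setminus\{0\}$ such that
\begin{equation}\label{eq:defect}
\sum_n\big((\tau z)_n-z_n/\mu_n\big)w_n=0\qquad\text{for all }z\in\ell^2\text{ with }\tau z\in\ell^2_\mu.
\end{equation}
Let $r=-(1+\sqrt5)/2$, and put $w_n=\sqrt{\mu_n}\,r^n$ for $n\le0$. Since $r^2+r-1=0$, equation \eqref{eq:left} gives $(\tau w)_n=-w_n/\mu_n$ for $n\le-1$. Extend $w$ recursively so that this holds for all $n$. For $n\ge1$ the recursion reads $w_{n+1}=w_{n-1}-w_n/\mu_n$. As $\sum1/\mu_n<\infty$, the sequence $(w_n)_{n\ge0}$ is bounded. Hence $w\in\ell^2_{1/\mu}$.

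The $n$th summand in \eqref{eq:defect} equals
\[
(\tau z)_nw_n+z_n(\tau w)_n=\gamma_n-\gamma_{n-1},\qquad\gamma_n:=b_n(z_{n+1}w_n+z_nw_{n+1}).
\]
As $n\to+\infty$, we have $\gamma_n\to0$ because $z_n\to0$ and $w_n$ is bounded. As $n\to-\infty$, we have $\gamma_n\to0$ because $z_n/\sqrt{\mu_n}$ and $w_n/\sqrt{\mu_n}$ tend to zero. This proves \eqref{eq:defect}.

\emph{Step 3: $h$ is unbounded.} Here $\calX_h=\ell^2_\mu$, $\calX_h^*=\ell^2_{1/\mu}$ and $\calR^{-1}z=(z_n/\mu_n)$. Take $F=\tau$. Then $\calV=\calW$ contains all finitely supported sequences, so it is dense. By \eqref{eq:defect}, $w\in\calX_h^*$ annihilates $(\calR^{-1}-F)\calV$.

\emph{Step 4: $h$ is bounded and not coercive.} Here $\calX_h=\ell^2_{1/\mu}$, $\calX_h^*=\ell^2_\mu$ and $\calR^{-1}z=(\mu_nz_n)$. If $w'\in\ell^2_{1/\mu}$ solves $\tau w'=0$, then \eqref{eq:left} forces $w'_n=0$ for $n\le0$, and the recursion gives $w'=0$. This has two consequences. First, $\tau$ is injective on $\ell^2$, so $F:=\tau^{-1}$ is skew-adjoint. Second, the images under $\tau$ of the finitely supported sequences are dense in $\ell^2_\mu$, and hence in $\ell^2_{1/\mu}$. Thus
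\[
\calV=\calW=\{\tau z\mid z\in\ell^2,\ \tau z\in\ell^2_\mu\}
\]
is dense. We have $(\calR^{-1}-F)\tau z=(\mu_n(\tau z)_n-z_n)$. By \eqref{eq:defect}, the nonzero vector $(w_n/\mu_n)\in\calX_h^*$ annihilates $(\calR^{-1}-F)\calV$.
\end{proof}

\begin{rem}[Extensions instead of the closure]
Let $M$ be a dissipation node on $(\calX,\calU)$, and let $\widetilde M$ be its part as an operator from $\calX_h^*\times\calU$ to $\calX_h\times\calU$. Suppose only that $\calV$ is dense in $\calX_h^*$ and that $P_\calU\dom\widetilde M=\calU$. Then $\widetilde M$ is densely defined and dissipative, so it has maximal dissipative extensions, and these are operators. By Lemma~\ref{lem:node}, each of them is a dissipation node on $(\calX_h,\calU)$. Hence a realization on the energetic space exists without the range condition, but it need not be the closure of $\widetilde M$.
\end{rem}

\section{Applications}\label{sec:appl}

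\subsection{Nonlocal Hamiltonians}
Let $M$ be one of the dissipation nodes in \cite[Sec.~4]{PRS} on an $L^2$-space: advection-diffusion, hyperbolic systems on an interval, or Maxwell's equations, each with its boundary ports. Consider
\[
(Hx)(\xi)=H_{\rm loc}(\xi)x(\xi)+\int k(\xi,\eta)x(\eta)\,{\rm d}\eta,
\]
where $H_{\rm loc}$ is bounded and uniformly positive definite, and $k$ is square integrable with $k(\xi,\eta)=k(\eta,\xi)^*$. Then $\sigma_\ess(H)\subset(0,\infty)$. By Corollary~\ref{cor:all}, $S$ is a system node, and Theorem~\ref{thm:prop} applies with $\kappa<\infty$. No sign, size or smoothness condition on $k$ is needed, although $k$ enters both the highest-order term and the boundary conditions.

\subsection{Hyperbolic systems with internal variables}
Let $P_1\in\C^{m\times m}$ be Hermitian and invertible. Let $M_0$ be the dissipation node on $(L^2([a,b];\C^m),\C^m)$ from \cite[Prop.~4.3]{PRS} that acts as $P_1\partial_\xi$, with any of the boundary ports admitted there. Its main operator $F_0$ has its domain in $W^{1,2}([a,b];\C^m)$, so $R_0=(I-F_0)^{-1}$ is compact. On $\calE=L^2([a,b];\C^{m+l})$ consider
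\begin{equation}\label{eq:hyp}
\partial_tx=\sbmat{P_1}000\partial_\xi(Hx)+P_0Hx,\qquad H=\sbmat{H_{11}}{H_{12}}{H_{12}^*}{H_{22}}.
\end{equation}
Here $H$ and $P_0$ are bounded measurable matrix functions, pointwise Hermitian and pointwise dissipative, respectively. The ports are those of $M_0$, applied to the first $m$ components of $Hx$. By Lemma~\ref{lem:node}, this defines a dissipation node with $\dom F=\dom F_0\times L^2([a,b];\C^l)$.

\begin{prop}[Only the transported block matters]
Condition \eqref{eq:G} holds if, and only if, $H_{11}(\xi)\ge\delta I$ almost everywhere for some $\delta>0$. In that case \eqref{eq:hyp} defines a system node, whatever $H_{12}$ and $H_{22}$ are.
\end{prop}
\begin{proof}
We may test \eqref{eq:G} with $F_0\oplus0$, for which $\|R^*x\|^2=\|R_0^*x_1\|^2+\|x_2\|^2$. If $H_{11}$ is coercive, Young's inequality gives \eqref{eq:G}. Otherwise, since Lebesgue measure has no atoms, there is an orthonormal sequence $(e_n)$ with $\limsup\la H_{11}e_n,e_n\ra\le0$. Compactness gives $R_0^*e_n\to0$, so \eqref{eq:G} fails along $\spvek{e_n}0$. The last claim follows from Theorem~\ref{thm:main}.
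\end{proof}

\begin{ex}[Viscoelastic rod]
Let $q$, $p$ and $r$ be the strain, momentum and viscous strain of a rod, governed by
\[
\partial_tq=\partial_\xi(\rho^{-1}p),\qquad\partial_tp=\partial_\xi\big(T(q-r)\big),\qquad\partial_tr=\eta^{-1}\big(T(q-r)+\beta r\big).
\]
Here $\rho,T,\eta$ are measurable, bounded and uniformly positive, and $\beta\ge0$ is a softening constant. The Hamiltonian is
\[
\calH=\tfrac12\int_a^b\big(T|q-r|^2+\rho^{-1}|p|^2-\beta|r|^2\big)\,{\rm d}\xi.
\]
This is \eqref{eq:hyp} with $P_1=\sbmat0110$, $P_0=\diag(0,0,-\eta^{-1})$ and $H_{11}=\diag(T,\rho^{-1})$. With boundary forces as inputs and boundary velocities as outputs, we therefore obtain a system node that obeys the dissipation inequality. For $\beta=0$ the kernel of $H$ is infinite-dimensional, and for $\beta>0$ the negative index is infinite. Neither case is covered by \cite[Thm.~3.11]{PRS}.
\end{ex}

\section{Summary}

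Positivity of the Hamiltonian in the system node approach can be replaced by a G\aa rding inequality. Once the domain of the main operator is fixed, no weaker condition works for all dissipation nodes. For semi-definite Hamiltonians the condition reads $\dom F+\ran H=\calE$. The dissipation inequality persists, while positive realness and contractivity give way to bounds in terms of the negative index. For a single prescribed node we have an exact criterion when $H$ has closed range and finite negative index. For other Hamiltonians, the G\aa rding condition is only claimed to be sufficient for a single node. Finally, density assumptions guarantee a maximal dissipative closure on the energetic space only for bounded and coercive Hamiltonians.

\begin{thebibliography}{99}
\bibitem{ADRS} D.~Alpay, A.~Dijksma, J.~Rovnyak, and H.~de Snoo. Reproducing kernel Pontryagin spaces. In \emph{Holomorphic Spaces}, MSRI Publ.~33. Cambridge University Press, 1998.
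\bibitem{BMXZ} C.~Beattie, V.~Mehrmann, H.~Xu, and H.~Zwart. Linear port-Hamiltonian descriptor systems. \emph{Math. Control Signals Systems}, 30, 2018.
\bibitem{DS} W.~Desch and W.~Schappacher. Some perturbation results for analytic semigroups. \emph{Math. Ann.}, 281:157--162, 1988.
\bibitem{EN} K.-J.~Engel and R.~Nagel. \emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer, 2000.
\bibitem{GL} K.~Gustafson and G.~Lumer. Multiplicative perturbation of semigroup generators. \emph{Pacific J. Math.}, 41(3), 1972.
\bibitem{IKL} I.~S.~Iohvidov, M.~G.~Krein, and H.~Langer. \emph{Introduction to the Spectral Theory of Operators in Spaces with an Indefinite Metric}. Akademie-Verlag, 1982.
\bibitem{Lax} P.~D.~Lax. Symmetrizable linear transformations. \emph{Comm. Pure Appl. Math.}, 7:633--647, 1954.
\bibitem{LZ} Z.~Lin and C.~Zeng. Instability, index theorem, and exponential trichotomy for linear Hamiltonian PDEs. \emph{Mem. Amer. Math. Soc.}, 275(1347), 2022. arXiv:1703.04016.
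\bibitem{MR} V.~Mehrmann and T.~Reis. Dissipative Hamiltonian representations of linear evolution equations. arXiv:2611.05063, 2026.
\bibitem{MZ} V.~Mehrmann and H.~Zwart. Abstract dissipative Hamiltonian differential-algebraic equations are everywhere. arXiv:2311.03091, 2023.
\bibitem{Nud} M.~A.~Nudelman. A generalization of Stenger's lemma to maximal dissipative operators. \emph{Integral Equations Operator Theory}, 70:301--305, 2011.
\bibitem{PRS} F.~Philipp, T.~Reis, and M.~Schaller. Infinite-dimensional port-Hamiltonian systems -- a system node approach. arXiv:2302.05168, 2023.
\bibitem{Reis} T.~Reis. The infinite-dimensional dissipation inequality. arXiv:2508.18436, 2025.
\bibitem{Sta02} O.~J.~Staffans. Passive and conservative continuous-time impedance and scattering systems. Part~I: Well-posed systems. \emph{Math. Control Signals Systems}, 15:291--315, 2002.
\bibitem{Sta05} O.~J.~Staffans. \emph{Well-Posed Linear Systems}. Cambridge University Press, 2005.
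\end{thebibliography}

\end{document}
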